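\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\gen}{\mathcal{L}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\TC}{T_{\mathbf{C}}}
\newenvironment{pf}[1][Proof]{\noindent\textbf{#1:} }{\hfill$\blacksquare$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Large Degrees Alone Make Win-Stay Lose-Shift Slow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agents on a connected graph play the prisoner's dilemma with their neighbors and update by win-stay lose-shift. They all cooperate in the end, and the question is how soon. The wait was known to be short on the cycle and exponentially long on complete graphs, strong expanders and certain trees. We prove that large degrees alone make it long, whatever the geometry. Once the minimum degree exceeds an absolute constant, the wait is exponential in the number of agents on every regular graph and on every graph of bounded degree, and it is at least stretched exponential on every graph. In the other direction, a graph becomes fast when its edges are replaced by long enough paths. For subdivisions of an arbitrary $d$-regular graph with $d$ large, the change from exponential to logarithmic time occurs at path length of order $d$.
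\end{abstract}

\section{Introduction}

Win-stay lose-shift~\cite{NS93} tells a player of the prisoner's dilemma to repeat her action after a good payoff and to change it after a bad one. When the players occupy the vertices of a graph, the rule becomes a basic model of learning in a multi-agent system~\cite{Ki95,ST97}. On a finite connected graph it always ends in universal cooperation. That outcome is only relevant if it arrives in reasonable time, so one wants to know which graphs are fast and which are slow.

The existing answers concern special families. Mossel and Roch~\cite{MR07} closed their paper with two general questions. Does a large enough minimum degree make every tree exponentially slow? And what distinguishes the fast graphs: must they all resemble a line?

In this paper we prove slow convergence under a hypothesis on the degrees only. The graph may have any number of short cycles and any bottlenecks. We also show that a graph which is a line only locally can be fast, and we locate the transition for subdivisions of regular graphs.

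The main difficulty is that the process is not monotone. For the contact process, lower bounds valid on all graphs~\cite{MMVY16,SV17} begin by passing to a spanning tree. Here deleting edges is not allowed, because an extra neighbor can eliminate a defector as well as create one. Block arguments for non-monotone systems, as in~\cite{BG85,BC+23}, use the geometry of a lattice. We instead construct test functions whose drift is controlled in every configuration and in every ambient graph. They reduce the problem to an inhomogeneous contact process on a segment.

\subsection{Definitions and Previous Work}

Let $G=(V,E)$ be a finite connected simple graph with $n\ge2$ vertices. We write $d_v$ for the degree of $v$, $\Delta$ for the maximum degree, $N(S)$ for the set of vertices with a neighbor in $S$, and $\vol(S)=\sum_{v\in S}d_v$. A state is a vector $x\in\{0,1\}^V$, where $1$ means defection. Each edge rings at rate $1$. Its endpoints then play, and win-stay lose-shift gives
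\[
(0,0)\to(0,0),\qquad (0,1),\,(1,0)\to(1,1),\qquad (1,1)\to(0,0).
\]
Thus both entries are replaced by their sum modulo $2$. Let $X_t$ be the process, $\gen$ its generator, and $\TC$ the hitting time of the absorbing state $\mathbf 0$. Unless stated otherwise, $X_0=\mathbf 1$. One unit of time corresponds to $|E|$ plays on average.

The first rigorous results confirmed conjectures of Kittock~\cite{Ki95}.

\begin{theorem}[\cite{DG+02}]
With high probability, cooperation is reached after $O(n\log n)$ plays on the cycle, and only after exponentially many plays on the complete graph.
\end{theorem}

The closest work to ours is the following.

\begin{theorem}[\cite{MR07}]
The time $\TC$ is exponential in $n$ on caterpillars of a sufficiently large constant degree. It is also exponential on graphs in which every set $U$, in a range of sizes of linear width, sends more than $(1/2+\varepsilon)\vol(U)$ edges to its complement.
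\end{theorem}

Later papers studied adversarial schedules~\cite{IMR08} and a randomized rule on the cycle~\cite{DM11}. We know of no earlier exponential lower bound in $n$ for tori or hypercubes, which lack the required expansion.

\subsection{Our Results}

Throughout, $c$ and $C$ are positive absolute constants that may change from line to line, and $d_0$ is a large absolute constant. Our main result allows leaves and short paths in addition to vertices of large degree.

\begin{theorem}\label{thm:slow}
Let $d_0\le d\le\Delta$. Suppose that every vertex of $G$ has degree at most $2$ or at least $d$, and that every path made of vertices of degree at most $2$ has at most $d^{1/50}$ vertices. Let $n_+$ be the number of vertices of degree at least $d$. Then for all $t\ge0$,
\[
\prob[\TC\le t]\le (t+1)\exp\Big(-c\max\big\{(d/\Delta)^2\,n_+,\ n^{1/43}\big\}\Big).
\]
\end{theorem}

\begin{corollary}
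Let $G$ be connected with minimum degree at least $d_0$. Then $\TC>e^{\kappa}$ with probability at least $1-2e^{-\kappa}$, where one may take $\kappa=cn$ if $G$ is regular, and $\kappa=c\max\{n/\Delta^2,\,n^{1/43}\}$ in general.
\end{corollary}

This covers hypercubes, tori of large dimension, and every connected regular graph of large degree, with a single exponential rate. Theorem~\ref{thm:slow} answers the first question of~\cite{MR07} for trees of bounded degree and extends the answer to graphs with cycles. When $\Delta/d$ is unbounded, it guarantees in general only a stretched exponential. The proof is in Section~\ref{sec:slow}.

The next two theorems address the second question. They are proved in Section~\ref{sec:sub}.

\begin{theorem}\label{thm:fast}
Suppose that $\Delta\ge3$ and that any two vertices of degree different from $2$ are at least $C\Delta$ steps apart. Then from any initial state, $\prob[\TC>t]\le C_\Delta\, n\,e^{-t/C_\Delta}$, where $C_\Delta$ depends only on $\Delta$.
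\end{theorem}

\begin{theorem}\label{thm:sub}
Let $G_0$ be a connected $d$-regular graph on $n_0$ vertices, with $d\ge d_0$. Form $G$ by inserting $L\ge1$ vertices into every edge. If $L\le cd$, then $\prob[\TC\le t]\le(t+1)e^{-cdn_0}$. If $L\ge Cd$, then $\TC=O_d(\log n)$ with high probability.
\end{theorem}

So a subdivided expander can be fast. In this family the speed is decided, outside a window of constant ratio, by $L/d$ and not by the shape of $G_0$.

\section{Win-Stay Lose-Shift on Graphs with Large Degrees}\label{sec:slow}

The proof of Theorem~\ref{thm:slow} has four steps. All estimates assume that $d_0$ is large enough.

\begin{enumerate}
\item \textbf{Test Functions.} We count the defectors in a set $U$, smoothed by a killed random walk. The smoothing makes the net drift favorable outside $U$, so that only annihilations inside $U$ need to be paid for.

\item \textbf{Pieces.} We average the test functions over subsets $U$ of a suitable set $S$, called a piece. A loss at $U$ is passed to a smaller set and paid for by the gain there. The average behaves like one site of a contact process with an exponentially small recovery rate. Using the law of a random set as a test function goes back to Holley and Liggett~\cite{HL78}, and the detailed balance we use is in the spirit of~\cite{GL82}.

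\item \textbf{Contact Process.} A sequence of pieces is compared with a contact process on a segment. Its lifetime is controlled by the total strength of the pieces and the total cost of the links.

\item \textbf{Covering the Graph.} We find a sequence of pieces whose total strength is large and far exceeds the cost of linking them.
\end{enumerate}

\subsection{Test Functions}

Let $(Pf)(v)=d_v^{-1}\sum_{z\sim v}f(z)$ and $R=\sum_{k\ge0}12^{-k}P^k$. Write $\langle f,x\rangle=\sum_v f(v)x_v$. For $U\subseteq V$ define the following functions of $x$:
\[
Y_U=\langle R1_U,x\rangle,\qquad H_U=e^{-Y_U/8},\qquad
\Gamma_U=\sum_z x_z\,d_z\,(PR1_U)(z),\qquad
\Lambda_U=\sum_{u\in U}\sum_{z\sim u}x_ux_z .
\]
We call $\Gamma_U$ the gain and $\Lambda_U$ the loss.

\begin{lemma}[Gain and Loss]\label{lem:drift}
Suppose that each vertex lies in at most two of the sets $U_1,\dots,U_k$, and let $H=\prod_iH_{U_i}$. Then
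\[
\gen H\le \frac H8\sum_i\Big(3\Lambda_{U_i}-\frac14\Gamma_{U_i}\Big).
\]
\end{lemma}
\begin{pf}
Put $s=\frac18\sum_i1_{U_i}$ and $\omega=Rs$. Then $H=e^{-\langle\omega,x\rangle}$ and $0\le\omega<1/2$. Let $I_u$ be the number of defecting neighbors of $u$. For $0\le y\le1$ we have $1-e^{-y}\ge y/2$ and $e^y-1\le2y$. Hence
\[
\frac{\gen H}{H}=\sum_u(1-x_u)I_u(e^{-\omega_u}-1)+\sum_{uz\in E}x_ux_z(e^{\omega_u+\omega_z}-1)
\le-\frac12\sum_u\omega_uI_u+3\sum_u\omega_ux_uI_u .
\]
The first sum on the right equals $\Gamma:=\sum_zx_zd_z(P\omega)(z)=\frac18\sum_i\Gamma_{U_i}$. Since $\omega=s+P\omega/12$ and $I_u\le d_u$, the second is at most $\frac18\sum_i\Lambda_{U_i}+\Gamma/12$.
\end{pf}

Give the edge $uv$ the \emph{length} $\log(24d_ud_v)$, and let $\dist$ be the resulting metric. When we mean the number of edges of a walk, we speak of \emph{steps}.

\begin{lemma}[Reach]\label{lem:reach}
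Let $f\ge0$. Suppose that each $v$ with $f(v)>0$ is joined to $U$ by a walk with at least one step and of length at most $\log(1/f(v))$. Then $\langle Rf,x\rangle\le2\Gamma_U(x)$.
\end{lemma}
\begin{pf}
Let $R'=\sum_{k\ge0}24^{-k}P^k$. If a walk from $v$ to $U$ has $k\ge1$ steps and length $\ell$, then $24^{-(k-1)}P^k1_U(v)\ge e^{-\ell}$. So $f\le PR'1_U$. Multiplying the two series gives $RR'\le2R$ entrywise. Therefore $Rf\le2PR1_U$.
\end{pf}

A set $S$ of vertices of degree at least $6$ is a \emph{unit with rate} $\delta\in(0,1]$ if there is a law $\nu$ on the nonempty subsets $U$ of $S$ such that, with $F=\expec_\nu H_U$,
\begin{equation}\label{eq:unit}
\frac18\,\expec_\nu\Big[\Big(3\Lambda_U-\frac3{16}\Gamma_U\Big)H_U\Big]\le\delta\,(1-F)\qquad\text{for every state }x.
\end{equation}
At $x=\mathbf 1$ we have $\Lambda_U=\vol(U)\ge6$ and $\Gamma_U=\frac{12}{11}\vol(U)$. So (\ref{eq:unit}) implies
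\begin{equation}\label{eq:start}
F(\mathbf 1)\le\delta/2 .
\end{equation}

\subsection{Pieces}

Let $\mu(B)=\sum_{z\in B}d_z^{41/40}$. Let $D\ge d_0$ and $q=D^{1/40}$. A nonempty set $S$ of vertices with degrees in $[D,2D)$ is a \emph{piece of scale $D$ with anchor $o$} if there are sets
\[
\{o\}=B_0\subseteq B_1\subseteq\dots\subseteq B_r\subseteq Q,\qquad S\subseteq B_r,\qquad N(S)\subseteq Q,
\]
such that the following hold with $W=q^{42}|S|=q^2D|S|$.
\begin{enumerate}
\item[(P1)] $\mu(Q)\le W$.
\item[(P2)] Every vertex of $B_{i+1}$ is within two steps of $B_i$ in the induced graph $G[Q]$, and $|B_{r-h}|\le2^{-h}W$ for $0\le h\le r$.
\end{enumerate}
The \emph{strength} of the piece is $a=q+|S|$. We have $W\le a^{43}$ and $r\le\log_2W$, and edges of $G[Q]$ have length at most $\log(24W^2)$. Consequently,
\begin{equation}\label{eq:radius}
\text{each $v\in S$ is joined to $o$ by a walk with at least one step and of length at most }C\log^2a.
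\end{equation}
(If $v=o$, go to a neighbor and back.)

Fix a piece. We will weight the subsets $U\subseteq S$ by two factors. For the first, let $m_z=m_z(U)$ be the number of neighbors of $z$ in $U$, and put
\[
\Pi(U)=\frac{|U|}{1000}-\frac1{q^2D}\sum_z\sqrt{d_z\,m_z(U)} .
\]
The second term acts as a surface tension. By Cauchy--Schwarz and (P1),
\begin{equation}\label{eq:Pi}
\Pi(S)\ge\frac{|S|}{1000}-\frac{\sqrt{\vol(N(S))\,\vol(S)}}{q^2D}\ge\Big(\frac1{1000}-\frac2q\Big)|S| .
\end{equation}

The \emph{erasers} are the sets $N(z)\cap S$ for $z\in N(S)$ and the sets $\{u\}$ for $u\in S$. They form a labeled family $\mathcal K$ with at most $3D|S|$ members. The next lemma converts the loss into rare erasures.

\begin{lemma}[Erasures]\label{lem:erase}
For each nonempty $U\subseteq S$ there are numbers $\alpha_K(U)\ge0$, $K\in\mathcal K$, which do not depend on $x$ and vanish when $K\cap U=\emptyset$, such that
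\begin{align}
\frac18\Big(3\Lambda_U-\frac18\Gamma_U\Big)H_U&\le\sum_{K}\alpha_K(U)\,\big(H_{U\setminus K}-H_U\big),\label{eq:erase}\\
\alpha_K(U)\,e^{\Pi(U)-\Pi(U\setminus K)}&\le e^{-q}.\label{eq:rare}
\end{align}
\end{lemma}
\begin{pf}
Since $e^y-1\ge ye^{y/2}$ for $y\ge0$, inequality (\ref{eq:erase}) follows from
\begin{equation}\label{eq:suff}
3\Lambda_U\le\frac18\Gamma_U+\sum_K\alpha_K\,Y_{K\cap U}\,e^{Y_{K\cap U}/16}.
\end{equation}
Put $\theta_z=m_z/d_z$ and $\sigma_u=\sum_{z\sim u}\theta_z$. The first two terms of the series for $R$ give
\begin{equation}\label{eq:budget}
\Gamma_U\ge\sum_zx_zm_z+\frac1{12}\sum_{u\in U}x_u\sigma_u .
\end{equation}
Call $z$ a \emph{guard} if $m_z\ge q^2$. Let $y_z$ be the number of defecting neighbors of $z$ in $U$. Let $n_u$ be the number of defecting neighbors of $u$ that are not guards. Then
\[
\Lambda_U=\sum_{z\text{ guard}}x_zy_z+\sum_{u\in U}x_un_u .
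\]
We pay for each term with the matching term of (\ref{eq:budget}) and one eraser. Erasers not mentioned below get $\alpha_K=0$. Note that $\Pi(U)-\Pi(U\setminus K)\le|K\cap U|/1000$.

\smallskip\noindent 1) \textbf{A guard $z$.} Take $K=N(z)\cap S$ and $\alpha_K=3e^{-m_z/384}$. Then (\ref{eq:rare}) holds because $m_z\ge q^2$. If $y_z\le m_z/24$, then $3x_zy_z\le x_zm_z/8$. Otherwise $Y_{K\cap U}\ge y_z>m_z/24$, and the term of $K$ in (\ref{eq:suff}) is at least $3y_z$.

\smallskip\noindent 2) \textbf{A vertex $u\in U$ with $\sum_{z\sim u}\theta_z^{-1/2}\ge q^4D$.} Take $K=\{u\}$ and $\alpha_K=6D$. As $Y_{\{u\}}\ge x_u$ and $n_u<2D$, the term of $K$ is at least $3x_un_u$. From $\sqrt m-\sqrt{m-1}\ge1/(2\sqrt m)$ we get $\Pi(U)-\Pi(U\setminus K)\le1-q^2/2$. This gives (\ref{eq:rare}).

\smallskip\noindent 3) \textbf{A vertex $u\in U$ with $\sum_{z\sim u}\theta_z^{-1/2}<q^4D$.} Take $K=\{u\}$ and $\alpha_K=6De^{-q^2}$, which satisfies (\ref{eq:rare}). By convexity of $y\mapsto y^{-2}$,
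\[
\sigma_u\ge d_u^3/(q^4D)^2\ge q^{32}.
\]
If $3n_u\le\sigma_u/96$, the gain pays for $3x_un_u$. So suppose that $n_u>q^{32}/288$. A neighbor $z$ that is not a guard and has $d_z>q^{28}$ satisfies $\theta_z^{-1/2}>q^{13}$. There are at most $q^4D/q^{13}=q^{31}$ such neighbors. Hence at least $q^{31}$ defecting neighbors of $u$ have degree at most $q^{28}$. Each contributes at least $1/(12q^{28})$ to $Y_{\{u\}}$. So $Y_{\{u\}}\ge q^3/12\ge16q^2$, and the term of $K$ is at least $6D\ge3n_u$.
\end{pf}

The second factor penalizes scattered sets. Let $\tau(\emptyset)=1$ and
\[
\log\frac1{\tau(U)}=\max\ \sum_{i\ge2}\Big(\dist\big(v_i,\{v_1,\dots,v_{i-1}\}\big)-\frac q2\Big)_+ ,
\]
where the maximum is over all orderings $v_1,v_2,\dots$ of $U$. Let $\emptyset\ne U'\subset U$ and $v\in U\setminus U'$. Listing $U'$ first and $v$ next shows that
\begin{equation}\label{eq:tau}
\tau(U)\le\tau(U')\,e^{q/2-\dist(v,U')}.
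\end{equation}
We bound the total penalty by a packing argument of the kind used for greedy Steiner trees~\cite{IW91}.

\begin{lemma}[Scattering]\label{lem:tau}
We have $\tau(S)\ge e^{-|S|/q}$.
\end{lemma}
\begin{pf}
Fix an ordering of $S$ and let $s\ge q/2$. Let $A_s$ consist of $v_1$ and of those $v_i$ at distance more than $s$ from all their predecessors. The points of $A_s$ are more than $s$ apart, and the sum to be bounded is $\int_{q/2}^\infty(|A_s|-1)\,ds$.

Let $h=\lceil\sqrt s\rceil$ and $B=B_{\max\{r-h,0\}}$. By (P2), $|B|\le1+2^{-h}W$, and each point of $A_s$ has a walk to $B$ in $G[Q]$ with at most $2h$ steps. No vertex is reached within length $s/2$ by two of these walks. So at most $|B|$ of them have length at most $s/2$.

On each remaining walk, consider the edges whose starting point is reached within length $s/2$. Their total length exceeds $s/2$, so one of them has length more than $s/(4h)\ge\sqrt s/8$. The directed edges found in this way are distinct, and each has an endpoint of degree at least $\frac15e^{\sqrt s/16}$. By (P1) there are at most $2W(\frac15e^{\sqrt s/16})^{-1/40}$ of them. Therefore $|A_s|-1\le Cq^{42}|S|\,e^{-\sqrt s/640}$, and the integral is at most $|S|/q$.
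\end{pf}

\begin{lemma}[Pieces Are Units]\label{lem:unit}
A piece of strength $a$ is a unit with rate $e^{-a/4000}$.
\end{lemma}
\begin{pf}
For $Z\subseteq\mathcal K$ let $U(Z)=S\setminus\bigcup_{K\in Z}K$, and call $Z$ \emph{live} if $U(Z)\neq\emptyset$. Give a live $Z$ the weight
\[
w(Z)=D^{-2|Z|}\,\tau(U(Z))\,e^{\Pi(U(Z))} .
\]
Let $\Sigma$ be the total weight, and let $\nu$ be the law of $U(Z)$ when $Z$ has law $w/\Sigma$. By (\ref{eq:Pi}) and Lemma~\ref{lem:tau}, $w(\emptyset)\ge e^{|S|/2000}$.

Multiply (\ref{eq:erase}) for $U=U(Z)$ by $w(Z)$ and sum over live $Z$. A nonzero term on the right has $K\notin Z$. We group these terms by $Z'=Z\cup\{K\}$ and write $U'=U(Z')$.

\smallskip\noindent 1) \textbf{$Z'$ is live.} For $K\in Z'$ let $K^\circ=U(Z'\setminus\{K\})\setminus U'$. These sets are disjoint, since $K^\circ$ consists of the vertices that lie in $K$ and in no other member of $Z'$. Only nonempty $K^\circ$ contribute. Put $f_K=\min_{v\in K^\circ}e^{-\dist(v,U')}$. By (\ref{eq:rare}) and (\ref{eq:tau}),
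\[
w(Z'\setminus\{K\})\,\alpha_K(U'\cup K^\circ)\le w(Z')\,D^2e^{-q/2}f_K .
\]
Also $H_{U'}-H_{U'\cup K^\circ}\le H_{U'}Y_{K^\circ}/8$. Lemma~\ref{lem:reach}, applied to $f=\sum_Kf_K1_{K^\circ}$, gives $\sum_Kf_KY_{K^\circ}\le2\Gamma_{U'}$. So the terms belonging to $Z'$ add up to at most
\[
\tfrac14D^2e^{-q/2}\,w(Z')\,\Gamma_{U'}H_{U'}\le\tfrac1{128}\,w(Z')\,\Gamma_{U'}H_{U'} .
\]

\noindent 2) \textbf{$Z'$ is not live.} Use (\ref{eq:rare}) together with $\Pi(\emptyset)=0$ and $\tau\le1$. Each term is then at most $D^{-2(|Z'|-1)}e^{-q}(1-H_S)$. The sum over all such $Z'$ and all $K\in Z'$ is at most
\[
|\mathcal K|\,(1+D^{-2})^{|\mathcal K|}e^{-q}(1-H_S)\le3D|S|\,e^{3|S|/D-q}(1-H_S)\le e^{-a/4000}\,w(\emptyset)(1-H_S).
\]
Moreover $w(\emptyset)(1-H_S)\le\Sigma\,(1-F)$.

\smallskip Adding the two cases and dividing by $\Sigma$ yields (\ref{eq:unit}).
\end{pf}

\subsection{Contact Process}

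Consider the contact process $\xi_t$ on $\{1,\dots,k\}$, started with all sites infected. Site $i$ recovers at rate $\delta_i\in(0,1]$, and sites $i$ and $i+1$ infect each other at rate $\beta_i\in(0,1]$.

We use the following case of a theorem of van den Berg, H\"aggstr\"om and Kahn~\cite[Theorem 2]{BHK06}. Take a one-dimensional nearest-neighbor contact process with bounded site-dependent rates and a deterministic initial state. Given that $v$ is infected at time $t$, the event that an interval to the left of $v$ is healthy at time $t$ is negatively correlated with the same event for an interval to the right of $v$.

The next bound is a finite-volume relative of Liggett's survival criteria for inhomogeneous rates~\cite{Li92}, and the recursion in its proof is that of~\cite{HL78,Li92}.

\begin{lemma}[Lifetime on a Segment]\label{lem:contact}
We have $\prob[\xi_t=\emptyset]\le t\,8^k\prod_{i\le k}\delta_i\prod_{i<k}\beta_i^{-2}$.
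\end{lemma}
\begin{pf}
Fix $t$. Let $p_v=\prob[v\in\xi_t]>0$, and for an interval $I$ let
\[
J(I)=\sum_{v\in I}\delta_v\,\prob[\xi_t\cap I=\{v\}] .
\]
By attractiveness, $\prob[\xi_t\cap I=\emptyset]$ is nondecreasing in $t$. So the probability flux out of this event is at most the flux $J(I)$ into it. In particular, if $u\notin I$ is joined to $I$ by a link of rate $\beta$, then
\begin{equation}\label{eq:flux}
\prob[\xi_t\cap I=\emptyset,\ u\in\xi_t]\le J(I)/\beta .
\end{equation}
Taking $I=\{v\}$ gives $p_u\le2p_v/\beta$ for neighbors $u$ and $v$.

We claim that
\begin{equation}\label{eq:cat}
J(I)\le\mathrm{Cat}_{|I|}\ \min_{v\in I}p_v\ \prod_{v\in I}\delta_v\prod_{i:\ i,\,i+1\in I}2\beta_i^{-2},
\end{equation}
where $\mathrm{Cat}_m\le4^m$ is the Catalan number. Let $I_-$ and $I_+$ be the parts of $I$ to the left and right of $v$. Negative correlation and (\ref{eq:flux}) give
\[
\prob[\xi_t\cap I=\{v\}]\le p_v\cdot\frac{J(I_-)}{\beta_{v-1}p_v}\cdot\frac{J(I_+)}{\beta_vp_v}.
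\]
Here and below, the factors belonging to an empty interval are omitted. Let $p_\pm$ be the minimum of $p$ over $I_\pm$. Then $p_-/p_v\le2/\beta_{v-1}$ and $p_+/p_v\le2/\beta_v$, and both bounds exceed $1$. Hence
\[
p_v\cdot\frac{p_-}{p_v}\cdot\frac{p_+}{p_v}\le\frac2{\beta_{v-1}}\cdot\frac2{\beta_v}\cdot\min\{p_-,p_v,p_+\}.
\]
Now (\ref{eq:cat}) follows by induction on $|I|$ from the Catalan recursion. Finally, the derivative of $\prob[\xi_t=\emptyset]$ is $J(\{1,\dots,k\})$, and we integrate.
\end{pf}

\begin{lemma}[Chaining Units]\label{lem:chain}
Let $S_1,\dots,S_k$ be units with rates $\delta_1,\dots,\delta_k$, such that each vertex lies in at most two of them. Suppose that every vertex of $S_i$ is joined to every vertex of $S_{i+1}$ by a walk with at least one step and of length at most $b_i$. Then
\[
\prob[\TC\le t]\le(t+1)\,C^k\prod_{i\le k}\delta_i\prod_{i<k}e^{2b_i}.
\]
\end{lemma}
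\begin{pf}
Let $\nu_i$ and $F_i$ be the law and the function of the $i$th unit. Put $F_I=\prod_{i\in I}F_i$ for $I\subseteq\{1,\dots,k\}$. Average Lemma~\ref{lem:drift} over independent sets $U_i\sim\nu_i$, $i\in I$, and apply (\ref{eq:unit}). This gives
\[
\gen F_I\le\sum_{i\in I}F_{I\setminus\{i\}}\Big(\delta_i(1-F_i)-\frac1{128}\expec_{\nu_i}[\Gamma_UH_U]\Big).
\]
Let $i'=i\pm1$, and let $b$ be the bound for the link between $i$ and $i'$. For nonempty $U\subseteq S_i$, Lemma~\ref{lem:reach} gives
\[
2\Gamma_U\ge e^{-b}\,Y_{S_{i'}}\ge8e^{-b}(1-F_{i'}).
\]
Set $\beta_i=e^{-b_i}/64$, and write $\beta_{ii'}$ for the rate of the link between $i$ and $i'$. Splitting the gain of each unit between its two neighbors, we obtain
\[
\gen F_I\le\sum_{i\in I}\delta_i\big(F_{I\setminus\{i\}}-F_I\big)+\sum_{i\in I}\ \sum_{i'=i\pm1,\ i'\notin I}\beta_{ii'}\big(F_{I\cup\{i'\}}-F_I\big).
\]
The right side is the generator of $\xi$ applied to the map $I\mapsto F_I(x)$. So, with $\xi$ independent of $X$, the function $s\mapsto\expec F_{\xi_{t-s}}(X_s)$ is nonincreasing. Since $F_I(\mathbf 0)=1$, it follows from (\ref{eq:start}) that
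\[
\prob[\TC\le t]\le\expec F_{\{1,\dots,k\}}(X_t)\le\expec F_{\xi_t}(\mathbf 1)\le\expec\prod_{i\in\xi_t}\frac{\delta_i}2\le e^{2k}\,\prob[\xi_{t+1}=\emptyset].
\]
For the last inequality, consider the event that during $[t,t+1]$ no infection is attempted and every infected site recovers. Lemma~\ref{lem:contact} finishes the proof.
\end{pf}

\subsection{Covering the Graph}

Now let $G$ be as in Theorem~\ref{thm:slow}. Call the vertices of degree at least $d$ \emph{hubs}, and let $V_+$ be the set of hubs. At most $d^{1/50}\vol(V_+)\le\mu(V_+)$ vertices are not hubs. Therefore
\begin{equation}\label{eq:size}
n\le2\mu(V_+),\qquad\mu(V)\le4\mu(V_+).
\end{equation}
For $j\ge0$, let $V_j$ be the set of vertices with degree in $[2^jd,2^{j+1}d)$, and let $q_j=(2^jd)^{1/40}$. Because $\sum_j\frac1{2(j+1)^2}<1$, every nonempty $B\subseteq V_+$ has an index $j$ with
\begin{equation}\label{eq:class}
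\mu(B)\le2(j+1)^2\mu(B\cap V_j)\le q_j^{41.5}\,|B\cap V_j| .
\end{equation}
From here on, $j$ is such an index for $B=V_+$, and $D=2^jd$, $q=q_j$.

We use two kinds of pieces, both obtained by growing balls until they stop doubling, as in~\cite{Aw85}. The first kind supplies the strength. The second kind pays for the links.

\begin{lemma}[Bulk Pieces]\label{lem:bulk}
There are disjoint pieces of scale $D$ with total size at least $|V_j|/4$.
\end{lemma}
\begin{pf}
Initially all vertices of $V_j$ are available. Pick an available vertex $o$ and let $B_0=\{o\}$. Obtain $B_{i+1}$ from $B_i$ by adding all available vertices that share a neighbor with a vertex of $B_i$. Stop at the first $r$ with $|B_{r+1}|\le2|B_r|$. Output $S=B_r$ and $Q=S\cup N(S)$, and make $B_{r+1}$ unavailable. Repeat until nothing is available.

The sets $S$ are disjoint, have total size at least $|V_j|/2$, and satisfy (P2). Their neighborhoods $N(S)$ are disjoint too. So by (\ref{eq:size}) and (\ref{eq:class}),
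\[
\sum\mu(Q)\le2\mu(V)\le8q^{41.5}|V_j| .
\]
The sets that violate (P1) therefore have total size at most $8q^{-1/2}|V_j|\le|V_j|/4$. Discard them.
\end{pf}

For a hub $v$, let $B_i(v)$ be the ball of $i$ steps around $v$ in $G[V_+]$. Let $r(v)$ be the first $r$ with $\mu(B_{r+1}(v))\le2\mu(B_r(v))$. Write $B(v)=B_{r(v)}(v)$ and $\mu_v=\mu(B(v))$. Note that $\mu_v\ge2^{r(v)}$ and $\mu_v\ge d_v$.

\begin{lemma}[Local Pieces]\label{lem:local}
Every hub $v$ is the anchor of a piece $S(v)\subseteq B(v)$ whose strength $a$ satisfies $a\ge d^{1/40}$ and $a^{43}\ge\mu_v$.
\end{lemma}
\begin{pf}
Let $j'$ be given by (\ref{eq:class}) for $B(v)$. Take $S=B(v)\cap V_{j'}$, $B_i=B_i(v)$ and $Q=B_{r(v)+1}(v)\cup N(S)$. At most $2q_{j'}^{40}|S|$ neighbors of $S$ are not hubs, and each has $\mu$-weight at most $3$. So
\[
\mu(Q)\le\big(2q_{j'}^{41.5}+6q_{j'}^{40}\big)|S|\le q_{j'}^{42}|S| .
\]
This is (P1). Property (P2) holds because $\mu(B_{r-h})\le2^{-h}\mu(B_r)$ for $r=r(v)$.
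\end{pf}

\begin{lemma}[Linking]\label{lem:link}
There is a sequence of pieces $S_1,\dots,S_k$ of scale at least $d$ that includes all the bulk pieces and covers no vertex more than twice, and whose anchors $o_i$ and strengths $a_i$ satisfy
\[
\sum_{i<k}\dist(o_i,o_{i+1})\le Cd^{-1/400}\sum_{i\le k}a_i .
\]
\end{lemma}
\begin{pf}
Let $G^*$ be the connected graph on $V_+$ in which two hubs are adjacent if some path of $G$ joins them with no hub in its interior. In this proof, steps are counted in $G^*$. Put $\ell(v)=\log d_v+d^{1/50}$. An edge $uv$ of $G^*$ satisfies $\dist(u,v)\le5(\ell(u)+\ell(v))$, and $v$ has degree at most $d_v$ in $G^*$.

Build a tree $\mathcal T$ in $G^*$ as follows. Start with the anchor of one bulk piece. Join each further bulk anchor to the current tree by a path with the fewest steps. The sum of $\dist(u,v)$ over the edges of $\mathcal T$ is at most
\[
5\sum_v\deg_{\mathcal T}(v)\,\ell(v),
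\]
where each path contributes at most $2$ to the degree of each of its vertices.

Let $r_0=\lceil3\log_2D\rceil$. A vertex of a path is \emph{far} if it is more than $4r_0$ steps from the tree built before that path. Far vertices of different paths are more than $4r_0$ steps apart, and each path is a geodesic. Hence
\begin{equation}\label{eq:far}
\text{a set of diameter at most $s\le4r_0$ steps contains at most $s+1$ far vertices.}
\end{equation}
We bound the contributions to the sum in four groups.

\smallskip\noindent 1) \textbf{Vertices with $d_v>D^{600}$.} These contribute at most
\[
\sum_{v:\,d_v>D^{600}}2d_v^{51/50}\le2D^{-3}\mu(V_+)\le|V_j|/D .
\]
We exclude them from the other groups. All remaining hubs have $\ell(v)\le2q^{4/5}$.

\smallskip\noindent 2) \textbf{Vertices that are not far on their path.} Each path has at most $4r_0+1$ of them, including its point of attachment. They contribute at most $q^{9/10}\le a^{9/10}$, where $a$ is the strength of the bulk piece that this path attaches.

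\smallskip\noindent 3) \textbf{Far vertices with $r(v)\ge r_0$.} These have $\mu(B_{r_0}(v))\ge2^{r_0}\ge D^3$. By (\ref{eq:far}), a hub lies in at most $2r_0+1$ of these balls. So the number of such vertices is at most $(2r_0+1)D^{-3}\mu(V_+)\le|V_j|/D$. They contribute at most $|V_j|/q$.

\smallskip\noindent 4) \textbf{Far vertices with $r(v)<r_0$.} Go through them in decreasing order of $\mu_v$, and select $v$ if $B(v)$ is disjoint from the balls selected so far. Add the local piece of each selected vertex to our family. These pieces are disjoint from one another.

Every vertex $v$ of this group can be assigned to a selected $v'$ with $B(v)\cap B(v')\ne\emptyset$ and $\mu_v\le\mu_{v'}$. Then $v$ is within $2\min\{r_0,\log_2\mu_{v'}\}$ steps of $v'$, and $\ell(v)\le\log\mu_{v'}+d^{1/50}$. Let $a$ be the strength of $S(v')$. By (\ref{eq:far}) and Lemma~\ref{lem:local}, the vertices assigned to $v'$ contribute at most
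\[
C\log a\,\big(\log a+a^{4/5}\big)\le a^{9/10}.
\]

All anchors lie on $\mathcal T$. Order the pieces by the first visit to their anchors in a depth-first traversal of $\mathcal T$, which crosses each edge twice. Then
\[
\sum_{i<k}\dist(o_i,o_{i+1})\le C\sum_ia_i^{9/10}+C|V_j|/q .
\]
The lemma follows because $a_i\ge d^{1/40}$, $q\ge d^{1/40}$ and $|V_j|\le4\sum_ia_i$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm:slow}]
Take the pieces of Lemma~\ref{lem:link} and let $A=\sum_ia_i$. By Lemma~\ref{lem:unit} they are units with $\prod_i\delta_i=e^{-A/4000}$. By (\ref{eq:radius}), Lemma~\ref{lem:chain} applies with
\[
b_i=\dist(o_i,o_{i+1})+C\log^2a_i+C\log^2a_{i+1}.
\]
Both $k$ and $\sum_ib_i$ are at most $Cd^{-1/400}A$. Hence
\[
\prob[\TC\le t]\le(t+1)\,e^{-A/8000}.
\]
It remains to bound $A$ from below. We have $A\ge\max\{q,|V_j|/4\}$. By (\ref{eq:size}) and (\ref{eq:class}),
\[
n\le2q^{41.5}|V_j|\le(4A)^{43}.
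\]
Also by (\ref{eq:class}),
\[
n_+d^{41/40}\le\mu(V_+)\le2(j+1)^2(2^{j+1}d)^{41/40}|V_j| .
\]
So $|V_j|\ge c\,4^{-j}n_+\ge c\,(d/\Delta)^2n_+$, because $2^jd\le\Delta$.
\end{pf}

The dynamics entered only through Lemma~\ref{lem:drift}, and that lemma holds whatever the outcome of a play between two defectors. So Theorem~\ref{thm:slow} also holds for the Rational Pavlov rules of~\cite{DM11}, for every value of their parameter.

\section{Win-Stay Lose-Shift on Subdivided Graphs}\label{sec:sub}

For fast convergence we use the linearity of the dynamics. If two copies are driven by the same clocks, their sum modulo $2$ is again a copy of the process.

We start with a potential on maximal runs of defectors, of the type introduced in~\cite{DG+02} and refined in~\cite{DM11}. Let
\[
\varphi_0=0,\qquad\varphi_1=2.12,\qquad\varphi_2=2.08,\qquad\varphi_3=3.08,\qquad\varphi_\ell=\ell\quad(\ell\ge4).
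\]
On a path, let $\Phi(x)$ be the sum of $\varphi_\ell$ over the runs of $x$, where $\ell$ is the number of vertices in the run.

\begin{lemma}[Paths]\label{lem:path}
On a path with at least two vertices, $\gen\Phi\le-\Phi/60$.
\end{lemma}
\begin{pf}
The sequence $\varphi$ is subadditive, so we may ignore the merging of runs. A run of $\ell$ vertices with $g\le2$ boundary edges contributes at most
\[
g(\varphi_{\ell+1}-\varphi_\ell)+\sum_{i=0}^{\ell-2}(\varphi_i+\varphi_{\ell-2-i}-\varphi_\ell).
\]
For $\ell=1$ we have $g\ge1$, and this is at most $-0.04$. For $\ell=2,3$ it is at most $-0.08$. For $\ell\ge4$ it is at most $6.56-2\ell$. Each bound is below $-\varphi_\ell/60$.
\end{pf}

Let $G$ be as in Theorem~\ref{thm:fast}, and let $L$ be a lower bound on the number of steps between vertices of degree different from $2$. A \emph{branch vertex} is one of degree at least $3$. For a branch vertex $z$, let $G_z$ be the component of $z$ after the other branch vertices are deleted. The components of $G_z-z$ are paths with at least two vertices, which we call \emph{arms}. An \emph{exit} is a vertex of $G_z$ adjacent in $G$ to another branch vertex.

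\begin{lemma}[One Branch Vertex]\label{lem:spider}
There is a number $\eta\ge e^{-C\Delta}$, depending only on $\Delta$, such that the process on $G_z$ started from a single defector satisfies $\prob[X_s\ne\mathbf 0]\le Ce^{-4\eta s}$. If that defector is at $z$, then also $\prob[X_s(u)=1]\le Ce^{-cL}$ for every exit $u$ and every $s$.
\end{lemma}
\begin{pf}
Let $\Phi$ be summed over the arms. A ring at an edge incident to $z$ changes $\Phi$ by at most $3$. So Lemma~\ref{lem:path} gives
\[
\expec_x\Phi(X_1)\le e^{-1/60}\Phi(x)+3\Delta .
\]
Append $z$ to one arm, and cut all the resulting paths into blocks of two or three vertices. Any state of a block can be cleared by at most six rings of its own edges. If $\Phi(x)\le400\Delta$, then at most $400\Delta+1$ blocks contain a defector. With probability at least $p=e^{-C\Delta}$, each of them sees a clearing sequence during $[0,1]$ and no other edge meeting these blocks rings. On this event $X_1=\mathbf 0$.

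Let $\Psi=\Phi+(6\Delta/p)1_{\{x\ne\mathbf 0\}}$. If $x\neq\mathbf 0$ and $\Phi(x)\le400\Delta$, then
\[
\expec_x\Psi(X_1)\le e^{-1/60}\Phi(x)+(1-p/2)\,6\Delta/p .
\]
If $\Phi(x)>400\Delta$, then $\expec_x\Psi(X_1)\le\Psi(x)-c\Phi(x)$ and $\Phi(x)\ge cp\Psi(x)$. In both cases $\expec_x\Psi(X_1)\le(1-cp)\Psi(x)$. Iterating proves the first claim.

For the second claim, consider the arm that ends at $u$. Each ring of the edge from $z$ to this arm adds the current state of $z$ to the first vertex of the arm. By linearity, the state of the arm is a sum of processes on the arm alone, each started from its first vertex at one of these rings. At age $s$, such a process occupies $u$ with probability at most
\[
\min\big\{3e^{-s/60},\ \prob[\mathrm{Poisson}(s)\ge L-2]\big\},
\]
by Lemma~\ref{lem:path}. The integral of this bound over $s\ge0$ is at most $Ce^{-cL}$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm:fast}]
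We write $X_t$ as a sum modulo $2$ of \emph{strands}, all driven by the clocks of $G$. Each initial defector starts a strand, which evolves on some $G_z$ containing it. Suppose that an edge from an exit $u$ to another branch vertex $z'$ rings while a strand occupies $u$. That strand is left unchanged, and it gives birth to a new strand on $G_{z'}$ with a single defector at $z'$. The update rule is linear, so the strands add up to $X_t$ at all times.

Give a strand born at time $s$ the weight $e^{\eta s}$. Consider a strand born at a branch vertex. By the strong Markov property and Lemma~\ref{lem:spider}, the expected total weight of its children, divided by its own weight, is at most
\[
\Delta\int_0^\infty e^{\eta s}\sqrt{Ce^{-4\eta s}\cdot Ce^{-cL}}\,ds\le\frac{C\Delta}{\eta}\,e^{-cL/2}.
\]
This is at most $1/2$ once $L$ exceeds a large enough constant times $\Delta$. For an initial strand the same ratio is at most $C\Delta/\eta$. So all strands together have expected weight at most $C_\Delta n$.

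A strand born at time $s\le t$ is nonzero at time $t$ with conditional probability at most $Ce^{-\eta(t-s)}$. Summing over strands gives $\prob[X_t\ne\mathbf 0]\le C_\Delta ne^{-\eta t}$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm:sub}]
The case $L\ge Cd$ follows from Theorem~\ref{thm:fast}. For the other case, let $u$ be a vertex of $G_0$, let $U=\{u\}$, and let $I_u$ be the number of defecting neighbors of $u$ in $G$. All neighbors of $u$ have degree $2$. Hence
\[
\Lambda_U=x_uI_u,\qquad\Gamma_U\ge x_ud/24,\qquad Y_U\ge I_u/24 .
\]
If $I_u\le d/576$, then $3\Lambda_U\le\Gamma_U/8$. Otherwise
\[
3\Lambda_U\le72Y_U\le e^{-cd}\,Y_Ue^{Y_U/16}.
\]
Since $1-H_U\ge\frac18H_UY_Ue^{Y_U/16}$, the set $\{u\}$ is a unit with rate $e^{-cd}$.

Order these $n_0$ units by a depth-first traversal of a spanning tree of $G_0$. Then $\sum_ib_i\le Cn_0(L+\log d)$. Lemma~\ref{lem:chain} gives the claim when $L/d$ is small enough.
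\end{pf}

\section{Concluding Remarks}

Our results leave the following questions open.
\begin{enumerate}
\item How small can $d_0$ be? Our constant is very large, and the proof says nothing about the square grid or about cubic graphs.
\item Does minimum degree $d_0$ force $\TC\ge e^{cn}$ however unequal the degrees are? Our argument draws its main strength from a single degree class, and it can miss a large population attached to a small dense core.
\item Is there a criterion for all graphs that extends Theorem~\ref{thm:sub}? A natural candidate for $\log\TC$ is the maximum, over subtrees of $G$, of the number of leaves minus a constant times the number of internal vertices, with different constants in the upper and lower bounds.
\end{enumerate}

\end{document}
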